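\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\best}{\mathsf{best}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\topic}[1]{\vspace{0.2cm}\noindent{\bf #1}}

\title{A Short Proof of the Approximation Schemes for\\ Stochastic $k$-Center and $j$-Flat-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a random finite subset of $\R^d$, the stochastic $k$-center problem asks for $k$ points that minimize the expected distance to the farthest realized point. The stochastic $j$-flat-center problem asks the same of a $j$-dimensional affine subspace. Huang and Li proved that, for fixed $k$ and $d$, both problems have a polynomial time approximation scheme (PTAS) under existential as well as locational uncertainty. We give one short and elementary proof for both problems and both models. The algorithm puts a uniform grid around each possible location, at a scale inversely proportional to the probability of that location, and tries all solutions spanned by grid points. The analysis needs only a union bound and a basis of maximum volume. The scheme is deterministic, is polynomial in $1/\e$ as well as in the input size, and also handles unions of $k$ flats.
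\end{abstract}

\section{Introduction}

When a shape has to be fitted to data that are known only through a probability distribution, a natural goal is to minimize the expected error of the fit. If the error is a sum of distances, linearity of expectation turns this into a weighted deterministic problem. If the error is the largest distance, the objective is an average over exponentially many outcomes that does not split in this way. Huang and Li~\cite{HL} obtained approximation schemes for two basic problems of the second kind. This paper gives a much simpler proof of their two main theorems. We begin with the models and the problems.

\topic{Stochastic Geometry Models:}
The input describes a random finite set $P\subset\R^d$, the \emph{realization}, in one of two ways.
\begin{enumerate}
\item Existential uncertainty model: there are $n$ points with known positions. Each belongs to $P$ with a given probability, independently of the others.
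\item Locational uncertainty model: there are $n$ nodes. Each independently draws its position from its own finitely supported distribution, and $P$ is the set of positions drawn.
\end{enumerate}
We measure the input by the number $M$ of nonzero probabilities that it lists, so $M\le n$ in the first model. We assume $M\ge 2$, the other cases being trivial. We write $\dist(s,F)=\min_{f\in F}\|s-f\|$ for the Euclidean distance from a point $s$ to a nonempty closed set $F$, and put
$$
\cost(F)=\E\Bigl[\max_{s\in P}\dist(s,F)\Bigr],
$$
where a maximum over the empty set is $0$.

\topic{Stochastic $k$-Center:}
Here $k$ facilities must be placed before the clients are revealed.

\begin{definition}
The stochastic minimum $k$-center problem is to minimize $\cost(F)$ over all sets $F$ of $k$ points in $\R^d$.
\end{definition}

\topic{Stochastic $j$-Flat-Center:}
A \emph{flat} is an affine subspace, and a $j$-flat is one of dimension $j$. For $j=0$, $1$ and $d-1$, the next problem is the stochastic form of the smallest enclosing ball, cylinder and slab.

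\begin{definition}
For $0\le j\le d-1$, the stochastic minimum $j$-flat-center problem is to minimize $\cost(F)$ over all $j$-flats $F$ in $\R^d$.
\end{definition}

\subsection{Previous Results and Our Contributions}

Throughout, $\e\in(0,1]$, and a solution is \emph{$(1+\e)$-approximate} if its cost is at most $1+\e$ times that of every other solution. Running times count operations on real numbers, including square roots. A remark at the end of Section~\ref{sec:main} deals with bit complexity.

\topic{Stochastic $k$-Center:}
Cormode and McGregor~\cite{CM} and Guha and Munagala~\cite{GM} studied constant factor approximations in finite metrics. Munteanu, Sohler and Feldman~\cite{MSF} found a scheme for $k=1$ in fixed dimension. The first PTAS for all fixed $k$ and $d$ is \cite[Theorem~3]{HL}, with running time $n^{O(\e^{-(2d+2)}dk^5)}$ in the existential model. Its proof groups the realizations by their additive coresets, computes the probability of each group, bounds a total sensitivity and a shattering dimension, and solves polynomial systems. In the locational model it also calls the permanent approximation algorithm of~\cite{JSV}.

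Two later works give randomized schemes in arbitrary dimension. Abbasi et al.~\cite{Abbasi} treat every objective that is a monotone norm of the vector of distances, a class that contains $\cost$. They combine a branching algorithm with a bound on what they call the algorithmic scatter dimension of Euclidean space. Gelten et al.~\cite{GMMM} reach near-linear time for fixed $k$ and $\e$. They separate dense from sparse clusters, run a branching stochastic subgradient method on the former, and use $k$-median coresets for the latter. These works achieve more in high dimension than we do. In the fixed dimension of~\cite{HL}, however, none of this machinery is needed.

\begin{theorem}
\label{thm:center}
Fix $k$ and $d$. In both uncertainty models, a $(1+\e)$-approximate solution of the stochastic minimum $k$-center problem can be computed deterministically in time $(M/\e)^{O(dk)}$.
\end{theorem}

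\topic{Stochastic $j$-Flat-Center:}
The case $j=0$ is the one solved in~\cite{MSF}. The case $j=1$ was treated in~\cite{HLPW} for existential probabilities bounded away from zero. The PTAS for all $j$ is \cite[Theorem~4]{HL}, and we know of no other proof of it. That proof linearizes the squared distance and encloses most of the probability in a polytope. It then uses $\e$-kernels of sampled realizations inside the polytope and a coreset for the $j$-flat-median problem outside. Here the result comes from the same argument as Theorem~\ref{thm:center}.

\begin{theorem}
\label{thm:flat}
Fix $d$. In both uncertainty models, a $(1+\e)$-approximate solution of the stochastic minimum $j$-flat-center problem can be computed deterministically in time $(M/\e)^{O(d(j+1))}$.
\end{theorem}

Theorems~\ref{thm:center} and~\ref{thm:flat} contain the two main theorems of~\cite{HL}. Their proof occupies Sections~\ref{sec:pre} and~\ref{sec:main} and relies on no outside result. In a corollary, Huang and Li also record a near-linear running time for flats in the existential model. Appendix~\ref{app:fast} recovers that bound, in both models, by a separate short argument. We do not reprove the constant-size coresets that they construct along the way.

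\topic{Our techniques:}
Consider $k$-center. Let $c$ be the optimal cost, let $m$ be the number of possible locations, and let $p_s$ be the probability that location $s$ is occupied. In each optimal cluster, look at the \emph{most probable} location $b$. The center of the cluster is within distance $c/p_b$ of $b$, since otherwise $b$ alone would cost more than $c$. If we move the center by at most $\eta/p_b$, then the distance of each location $s$ in the cluster grows by at most $\eta/p_b\le\eta/p_s$. This loss is incurred only with probability $p_s$, so all such moves together cost at most $m\eta$. Hence it is enough to search a ball of radius $c/p_b$ with precision $\e c/(mp_b)$. The ratio of these two lengths is $m/\e$, however small $p_b$ is, so a grid of polynomial size will do.

For a flat, the most probable location is replaced by at most $j+1$ locations that maximize a volume weighted by the probabilities. Nothing else changes. The unknown $c$ is estimated by running the same search once without any grid.

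\subsection{Other Related Work}

The ingredients of the proof are old. That a basis of maximum volume gives coefficients of absolute value at most $1$ is the argument behind Auerbach bases and the barycentric spanners of Awerbuch and Kleinberg~\cite{AK}. The closest use of it that we know is by Mulzer et al.~\cite[Section~3]{MNSS}. They maximize the volume spanned by projected input points in order to replace a flat by one through input points. Our Lemmas~\ref{lm:anchor} and~\ref{lm:main} add the weights $p_s$ to this argument and round to a grid. Other ways of building near-optimal flats from few input points appear in~\cite{HV,SV}.

Grid search is used for $k=1$ in~\cite{MSF}. The upper bound in Lemma~\ref{lm:sandwich} appears in~\cite{MSF,HL,GMMM}, where it is applied to sets of small total probability, on which it is nearly tight. We apply it only to the rounding error. There a loss of a factor $m$ is harmless, which is why we need no case distinction. Evaluating the objective by sorting is standard; see~\cite{HL} and \cite[Lemma~2.2]{GMMM}.

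\section{Preliminaries}
\label{sec:pre}

\paragraph{Sites and shapes}
Both models are special cases of the following one. There are $n$ independent nodes. Node $i$ appears at position $s$ with probability $p_{i,s}$ and is absent with probability $1-\sum_s p_{i,s}$. A \emph{site} is a position $s$ for which
$$
p_s:=\Pr[s\in P]=1-\prod_{i}(1-p_{i,s})
$$
is positive. Let $S$ be the set of sites and let $m=|S|\le M$. The two problems also have a common form.

\begin{definition}
Fix $k\ge1$ and $0\le j\le d-1$. A \emph{shape} is a nonempty union of at most $k$ flats, each of dimension at most $j$. It is \emph{spanned by} a finite set $Q\subset\R^d$ if each of these flats is the affine hull of at most $j+1$ points of $Q$. We write $\best(Q)$ for the least cost of a shape spanned by $Q$.
\end{definition}

\paragraph{Bounding and computing an expected maximum}
The next two lemmas are all that we use about the distribution of $P$.

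\begin{lemma}
\label{lm:sandwich}
For any nonnegative numbers $(x_s)_{s\in S}$,
$$
\max_{s\in S}p_sx_s\;\le\;\E\Bigl[\max_{s\in P}x_s\Bigr]\;\le\;\sum_{s\in S}p_sx_s .
$$
\end{lemma}

\begin{proof}
For each site $b$ we have $x_b\mathbf{1}_{b\in P}\le\max_{s\in P}x_s\le\sum_{s\in S}x_s\mathbf{1}_{s\in P}$. Take expectations.
\end{proof}

\begin{lemma}
\label{lm:eval}
Given nonnegative numbers $(x_s)_{s\in S}$, one can compute $\E[\max_{s\in P}x_s]$ in time $O(M\log M)$.
\end{lemma}

\begin{proof}
List the sites as $s_1,\dots,s_m$ in nonincreasing order of $x_s$. The probability that $P$ avoids $s_1,\dots,s_t$ is $a_t=\prod_i\bigl(1-\sum_{l\le t}p_{i,s_l}\bigr)$. So $s_t$ is the first listed site in $P$ with probability $\omega_{s_t}=a_{t-1}-a_t$, and the expectation is $\sum_s\omega_sx_s$. To pass from $a_{t-1}$ to $a_t$, replace the factors with $p_{i,s_t}>0$; once the product is zero, it stays zero. These updates take $O(M)$ operations in all.
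\end{proof}

\section{Stochastic Minimum $k$-Center and $j$-Flat-Center}
\label{sec:main}

The proof has two steps: 1) on each flat of a given shape, we find at most $j+1$ projected sites that control all the others; 2) we move these few points into a finite set $Q$ and bound the change in cost. The algorithm then searches exhaustively over two choices of $Q$.

\topic{Step 1: Choosing anchors}

\begin{lemma}
\label{lm:anchor}
Let $\pi$ be the orthogonal projection onto a flat of dimension at most $j$, and let $C\subseteq S$ be nonempty. There is a set $B\subseteq C$ of at most $j+1$ sites, called \emph{anchors}, such that for every $s\in C$ we can write
$$
\pi(s)=\sum_{b\in B}\lambda_b\,\pi(b),\qquad\text{with}\quad\sum_{b\in B}\lambda_b=1\quad\text{and}\quad|\lambda_b|\le\frac{p_b}{p_s}\ \text{ for all } b\in B.
$$
\end{lemma}

\begin{proof}
The vectors $v_s=p_s\cdot(\pi(s),1)\in\R^{d+1}$, for $s\in C$, span a linear space of some dimension $r$ with $1\le r\le j+1$. Choose $r$ of them, $(v_b)_{b\in B}$, whose parallelepiped has the largest $r$-dimensional volume. They form a basis of that space, so for $s\in C$ we can write $v_s=\sum_{b\in B}\alpha_bv_b$. Replacing $v_b$ by $v_s$ multiplies the volume by $|\alpha_b|$, and therefore $|\alpha_b|\le1$. Dividing by $p_s$ gives $(\pi(s),1)=\sum_b\lambda_b(\pi(b),1)$ with $\lambda_b=\alpha_bp_b/p_s$.
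\end{proof}

For $j=0$, the single anchor is just a most probable site of $C$.

\topic{Step 2: Rounding a shape}

\begin{lemma}[main lemma]
\label{lm:main}
Let $F^*$ be a shape of cost $c$, let $\eta\ge0$, and let $Q\subset\R^d$ be finite. Suppose that, for every site $s$, each point within distance $c/p_s$ of $s$ is within distance $\eta/p_s$ of $Q$. Then
$$
\best(Q)\le c+dm\eta .
$$
\end{lemma}

\begin{proof}
Assign each site to a nearest flat of $F^*$, and discard the flats that receive no site. Consider a remaining flat $A$. Let $\pi$ be the projection onto $A$, let $C$ be the set of sites assigned to $A$, and let $B\subseteq C$ be the anchors given by Lemma~\ref{lm:anchor}.

For $b\in B$, the lower bound in Lemma~\ref{lm:sandwich} gives $\|b-\pi(b)\|=\dist(b,F^*)\le c/p_b$. So some $q_b\in Q$ satisfies $\|\pi(b)-q_b\|\le\eta/p_b$. Let $A'$ be the affine hull of $\{q_b: b\in B\}$. For $s\in C$, with the coefficients of Lemma~\ref{lm:anchor}, the point $\sum_b\lambda_bq_b$ lies in $A'$. Since $|B|\le j+1\le d$, we get
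$$
\dist(s,A')\le\|s-\pi(s)\|+\sum_{b\in B}|\lambda_b|\,\|\pi(b)-q_b\|\le\dist(s,F^*)+\frac{d\eta}{p_s}.
$$
The union $F$ of the flats $A'$ is a shape spanned by $Q$. By the upper bound in Lemma~\ref{lm:sandwich},
\[
\cost(F)\le\cost(F^*)+\E\Bigl[\max_{s\in P}\frac{d\eta}{p_s}\Bigr]\le c+dm\eta. \qedhere
\]
\end{proof}

\topic{PTAS for both problems.}
Let $N=\lceil 2d^3m^2/\e\rceil$. The algorithm is the following.
\begin{enumerate}
\item Compute $U=\best(S)$ by trying all shapes spanned by the sites.
\item Try all shapes spanned by
$$
Q=\Bigl\{\,s+\frac{U}{Np_s}\,z\;:\;s\in S,\ z\in\{-N,\dots,N\}^d\Bigr\},
$$
and output one of least cost.
\end{enumerate}

\begin{theorem}
\label{thm:shape}
For fixed $k$ and $d$, in both models, the algorithm outputs a $(1+\e)$-approximate shape in time $(M/\e)^{O(dk(j+1))}$.
\end{theorem}

\begin{proof}
Let $F^*$ be any shape and let $c$ be its cost. We must show that $\best(Q)\le(1+\e)c$. Since $S\subseteq Q$, we have $\best(Q)\le U$, so we may assume that $c\le U$.

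The set $S$ itself satisfies the hypothesis of Lemma~\ref{lm:main} with $\eta=c$. Hence $U\le c+dmc\le 2dmc$.

Since $c\le U$, the ball of radius $c/p_s$ around a site $s$ lies in the cube $s+[-U/p_s,U/p_s]^d$. The set $Q$ contains a grid of spacing $U/(Np_s)$ on this cube, so it satisfies the hypothesis with $\eta=dU/N$. Hence
$$
\best(Q)\le c+\frac{d^2mU}{N}\le c+\frac{2d^3m^2}{N}\,c\le(1+\e)c .
$$

Finally, $|Q|\le m(2N+1)^d$. Each of the two searches tries at most $|Q|^{k(j+1)}$ shapes, and Lemma~\ref{lm:eval} gives the cost of each in time $O(M\log M)$.
\end{proof}

Enlarging a shape never increases its cost. So for $j=0$ we may pad the output to exactly $k$ points, which proves Theorem~\ref{thm:center}. For $k=1$ we may extend it to a flat of dimension exactly $j$, which proves Theorem~\ref{thm:flat}.

\topic{Remark (bit complexity).}
For rational input the scheme also takes polynomial time on a Turing machine. By the proof of Lemma~\ref{lm:eval}, the cost of a shape $F$ spanned by rational points is a nonnegative rational combination of square roots of rationals. So a rational number in $[\cost(F),(1+\e)\cost(F)]$ can be computed in polynomial time. Use these numbers in place of the costs in both searches. Then $U$ and $Q$ are rational with polynomial bit length, and $\best(S)\le U\le2\,\best(S)$. The proof above gives $\best(Q)\le(1+2\e)c$, so the output costs at most $(1+\e)(1+2\e)c\le(1+5\e)c$. It remains to replace $\e$ by $\e/5$.

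\appendix
\section{Near-Linear Time for Stochastic Minimum $j$-Flat-Center}
\label{app:fast}

Theorems~\ref{thm:center} and~\ref{thm:flat} do not depend on this appendix. Its purpose is to recover the running time $O(n\log^{O(d)}n+\e^{-O(j^2d^3)}n)$ that~\cite{HL} gives for a single flat in the existential model. We guess the direction of the flat roughly, after which the problem is convex. This device is known from the deterministic width and cylinder problems~\cite{DGR,Chan}. For $j=0$, the convexity of the stochastic objective was exploited by Krivo\v{s}ija and Munteanu~\cite{KM}. We use the standard guarantee of the ellipsoid method.

\begin{lemma}[{\cite[Section~2.2]{Bubeck}}]
\label{lm:ellipsoid}
Let $f$ be a continuous convex function on a given Euclidean ball $X\subset\R^D$, with values in $[-H,H]$, and let $0<\delta\le H$. A point $x\in X$ with $f(x)\le\min_Xf+\delta$ can be found in $O(D^2\log(2H/\delta))$ steps. Each step uses at most one value and one subgradient of $f$, and $O(D^2)$ further operations.
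\end{lemma}

Let $\calV$ be the family of $j$-dimensional linear subspaces that have a basis in $\frac{\e}{2d}\mathbb{Z}^d\cap[-1,1]^d$. For fixed $d$ it has $O(\e^{-jd})$ members. Given a subspace $V$, split each vector as $s=s^{\parallel}+s^{\perp}$ with $s^{\parallel}\in V$ and $s^{\perp}\in V^\perp$. For $V\in\calV$, the graph $F_g=\{x+g(x):x\in V\}$ of an affine map $g:V\to V^\perp$ is a $j$-flat. It contains $s^\parallel+g(s^\parallel)$ for every $s$, so
$$
\cost(F_g)\;\le\;\Phi_V(g):=\E\Bigl[\max_{s\in P}\|s^\perp-g(s^\parallel)\|\Bigr].
$$

\begin{lemma}
\label{lm:direction}
For every $j$-flat $F$ there are $V\in\calV$ and an affine $g:V\to V^\perp$ with $\Phi_V(g)\le(1+\e)\cost(F)$.
\end{lemma}

\begin{proof}
Let $W$ be the linear subspace parallel to $F$. Take an orthonormal basis of $W$, round its coordinates toward zero to multiples of $\e/(2d)$, and let $V$ be the span of the rounded vectors. Each basis vector moves by at most $\e/(2\sqrt d)$, so by Cauchy--Schwarz every unit vector $w\in W$ is within $\e/2$ of $V$. Thus $\|w^\perp\|\le\e/2$ and $\|w^\parallel\|\ge1/2$. It follows that the projection from $W$ to $V$ is bijective, that $V\in\calV$, and that $F=F_g$ for an $\e$-Lipschitz affine map $g$. If $x+g(x)$ is the point of $F$ nearest to a site $s$, then
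\[
\|s^\perp-g(s^\parallel)\|\le\|s^\perp-g(x)\|+\e\|x-s^\parallel\|\le(1+\e)\,\dist(s,F). \qedhere
\]
\end{proof}

\begin{lemma}
\label{lm:convex}
Fix $d$. For each $V\in\calV$, the function $\Phi_V$ can be minimized within a factor $1+\e$ in time $O(M\log M\log(M/\e))$.
\end{lemma}

\begin{proof}
As $g$ varies, the vector $z=\bigl(p_s(s^\perp-g(s^\parallel))\bigr)_{s\in S}$ ranges over an affine subspace $Z\subseteq(\R^d)^S$ of dimension at most $d^2$. We have $\Phi_V(g)=\phi(z)$ for the norm $\phi(z)=\E[\max_{s\in P}\|z_s\|/p_s]$. By Lemma~\ref{lm:sandwich},
$$
\|z\|/\sqrt m\le\phi(z)\le\sqrt m\,\|z\| .
$$
In time $O(m)$, Gram--Schmidt gives orthonormal coordinates on $Z$, the point $z_0\in Z$ nearest to the origin, and a map $g$ for any given $z\in Z$. Let $\rho=\|z_0\|$. If $\rho=0$, then $z_0$ is optimal. Otherwise, a minimizer $z^*$ of $\phi$ on $Z$ satisfies
$$
\phi(z^*)\ge\rho/\sqrt m\qquad\text{and}\qquad\|z^*-z_0\|\le\|z^*\|\le\sqrt m\,\phi(z_0)\le m\rho .
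$$
Apply Lemma~\ref{lm:ellipsoid} to the ball of radius $m\rho$ around $z_0$ in $Z$, with $H=2m^{3/2}\rho$ and $\delta=\e\rho/\sqrt m\le\e\phi(z^*)$. It takes $O(\log(M/\e))$ steps.

At a query point $z$, the proof of Lemma~\ref{lm:eval} computes $\phi(z)$ and the probabilities $\omega_s$ in time $O(M\log M)$. A maximum over $P$ is at least its term at the first listed site in $P$. So $\phi(z')\ge\sum_s\omega_s\|z'_s\|/p_s$ for all $z'$, with equality at $z'=z$. Hence the vector with blocks $\omega_sz_s/(p_s\|z_s\|)$, read as $0$ when $z_s=0$, is a subgradient of $\phi$ at $z$. Its projection onto the direction of $Z$ is a subgradient of the restriction to $Z$.
\end{proof}

Run Lemma~\ref{lm:convex} for every $V\in\calV$ and output the cheapest of the resulting flats $F_g$. By Lemma~\ref{lm:direction}, this flat is $(1+\e)^2$-approximate. Replacing $\e$ by $\e/3$ proves the following.

\begin{theorem}
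Fix $d$. In both uncertainty models, a $(1+\e)$-approximate solution of the stochastic minimum $j$-flat-center problem can be computed deterministically in time $O(\e^{-jd}M\log M\log(M/\e))$.
\end{theorem}

In the existential model this is $O(\e^{-jd-1}n\log^2n)$, which is $O(n\log^4n+\e^{-2jd-2}n)$ because $ab\le a^2+b^2$.

\end{document}
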